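# A short proof of the Fink–Olarte theorem on presentations of transversal valuated matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink and Olarte described the fibres of the tropical Stiefel map and showed that transversality of a valuated matroid is a local property. We give short, elementary proofs of both theorems, with infinite entries allowed. The apex of a row turns out to be the greatest point below it at which the initial matroid has no coloops. This reduces the description of the fibres to Hall's condition, which we verify by one extremal argument.

## 1. Introduction

Brualdi and Dinolt [BD] described all presentations of a transversal matroid. Fink and Rincón [FR] introduced the tropical Stiefel map, which sends a matrix to its tropical maximal minors. They showed that every valuated matroid in its image has transversal maximal initial matroids. Fink and Olarte described the fibres of this map [FO, Theorems 1.1 and 6.6] and proved the converse of the Fink–Rincón result [FO, Theorems 1.2 and 6.20]. These are Theorems A and B below.

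The only earlier proof I know is the one in [FO, §§4–6], which the sequel [FO2] quotes. It uses:

- the Brualdi–Dinolt theorem;
- a characterization of presentations by regions of the tropical linear space;
- the theory of matroid valuations;
- the Mason–Ingleton inequalities;
- a termination theorem for "ascendent paths", applied in two arguments of four cases each.

**What is new.** The theorems are Fink and Olarte's. The contribution here is a proof that needs none of these five ingredients. It rests on three observations.

1. The apex of a row $a$ is a projection $\rho(a)$, and the tropical linear forms of $a$ and $\rho(a)$ agree wherever the initial matroid has no coloops (Lemma 3).
2. The apices and their multiplicities are encoded in one identity between piecewise linear functions (Lemma 4).
3. An extremal violation of Hall's condition would already violate it in a presentation of a single initial matroid (Proposition 6).

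Besides elementary matroid theory, we use Hall's theorem with its deficiency form, linear programming duality for the assignment problem, and the basic facts (V1) and (V2) below. No result of [FO] or [FR] is assumed.

**Borrowed ideas.** Lemma 1 is classical in substance; see [BKM]. For matroids, $\rho$ is the Bondy–Welsh enlargement of a set in a presentation [BW]. On finite points it is, up to sign, the nearest-point map [Ar, JSY] onto the dual tropical linear space. The easy direction of Theorem A follows the outline of [FO, Propositions 4.8 and 6.7], and the move we call raising also occurs in their ascendent paths.

## 2. Definitions and statements

### Matroids

A set is *cyclic* in a matroid $M$ if it is a union of circuits, possibly empty. We write $\operatorname{cyc}(S)$ for the largest cyclic subset of $S$. The elements of $S\setminus\operatorname{cyc}(S)$ are the coloops of $M|S$. Define $\tau_M$ on cyclic sets, by downward recursion, through

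$$\sum_{Z'\supseteq Z,\ Z'\text{ cyclic}}\tau_M(Z')=\operatorname{rk}M-\operatorname{rk}Z .\tag{1}$$

The closure of a cyclic set is a cyclic flat of the same rank. Hence $\tau_M$ is the function of [FO, §3.2] on cyclic flats, extended by zero.

A finite family of sets *presents* $M$ if its partial transversals are the independent sets of $M$. If such a family exists, $M$ is *transversal*.

### Valuated matroids

Let $E=\{1,\dots,n\}$ and $\mathbb T=\mathbb R\cup\{\infty\}$. Write $e_S$ for the indicator vector of $S$, and $x(S)=\sum_{j\in S}x_j$.

A *valuated matroid* of rank $d$ is a function $V:\binom Ed\to\mathbb T$, not identically $\infty$, with the following exchange property. For all $B,B'$ and $j\in B'\setminus B$ there is $k\in B\setminus B'$ with

$$V(B)+V(B')\ge V(B+j-k)+V(B'-j+k).$$

The sets of finite value are the bases of the *underlying matroid* $\underline V$. We use two standard facts [DW; Mu, §5.2].

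**(V1)** For $x\in\mathbb R^E$, the sets $B$ maximizing $x(B)-V(B)$ are the bases of a matroid, the *initial matroid* $V^x$.

**(V2)** For $F\subseteq E$ there are valuated matroids $V|F$ and $V/F$, with underlying matroids $\underline V|F$ and $\underline V/F$, such that $V(B)=(V|F)(B\cap F)+(V/F)(B\setminus F)$ whenever $|B\cap F|=\operatorname{rk}_{\underline V}F$.

For $A\in\mathbb T^{d\times n}$ with rows $A_i$, the *tropical Stiefel map* is given by

$$\pi(A)(B)=\min\Big\{\sum_iA_{i,\sigma(i)}\ :\ \sigma:[d]\to B\text{ bijective}\Big\}.$$

The matrix $A$ *presents* $V$ if $\pi(A)=V$ up to an additive constant. If such a matrix exists, $V$ is *transversal*.

**We assume that $d\ge1$ and that $\underline V$ has no coloops.** The standing assumption of [FO, §2.2] excludes both loops and coloops. Coloops are treated in §7.

### The presentation space

A *point* is a vector $v\in\mathbb T^E$ for which $E_v=\{j:v_j<\infty\}$ is nonempty. Points are ordered coordinatewise. We write $v\sim w$ if $w$ is a *translate* $v+\lambda e_E$ with $\lambda\in\mathbb R$. Let $M_v$ be the initial matroid of $V/(E\setminus E_v)$ at $v|_{E_v}$. It is a matroid on $E_v$, and $M_x=V^x$ for finite $x$. Put

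$$t(v)=\tau_{M_v}(\emptyset).$$

A *distinguished apex* is a point $v$, taken up to translation, such that $E\setminus E_v$ is a cyclic flat of $\underline V$, the matroid $M_v$ is connected, and $t(v)>0$.

Its *presentation fan* $\phi(M_v)$ consists of the tuples $(p_1,\dots,p_{t(v)})$ of vectors in $[0,\infty]^{E_v}$ whose supports $J_i=\{j:p_{ij}>0\}$ satisfy two conditions:

- each $J_i$ is independent in $M_v$;
- the sets $E_v\setminus J_i$, with multiplicity, form part of a presentation of $M_v$.

[FO, Definition 6.3] also asks that $J_i$ be a flat and that $p_i$ lie in the Bergman fan of $M_v$. Both conditions are automatic. The complement of a set in a presentation is a flat, since a matching of the complement extends to any element of that set. Every circuit has at least two elements outside an independent flat, so $p_i$ attains its minimum at least twice on each circuit.

The *presentation space* $\Pi(V)$ consists of the matrices obtained as follows. For each distinguished apex $v$, choose a tuple in $\phi(M_v)$ and take the *block* of rows $v+p_1,\dots,v+p_{t(v)}$, whose entries outside $E_v$ are $\infty$. Then permute and translate the rows arbitrarily.

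**Theorem A** (Fink–Olarte). *If $V$ is transversal, then the matrices presenting $V$ are exactly the members of $\Pi(V)$.*

Call an initial matroid *maximal* if its set of bases is maximal under inclusion. These matroids correspond to the facets of the subdivision induced by $V$. If $\underline V$ is connected, they are the connected initial matroids.

**Theorem B** (Fink–Olarte). *$V$ is transversal if and only if all its maximal initial matroids are transversal.*

## 3. Set systems

Let $M$ be a matroid on a nonempty set $U$. The *type* of $X\subseteq U$ is $\operatorname{cyc}(U\setminus X)$. Thus $X$ has type $\emptyset$ exactly when its complement is independent.

For a finite family of subsets of $U$ with real weights, let $\nu(S)$ be the total weight of the sets that meet $S$. An ordinary family has all weights $1$. Call the family *tight* if $\nu(Z)=\operatorname{rk}Z$ for every cyclic set $Z$.

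**Lemma 1.**

(a) *An ordinary family presents $M$ if and only if it is tight and $\nu(S)\ge|S|$ for every independent $S$.*

(b) *Suppose $M$ has no coloops. In a tight weighted family, the sets of type $Z$ have total weight $\tau_M(Z)$, for each cyclic $Z\ne U$.*

(c) *Suppose $M$ is transversal and has no coloops. Then $\tau_M(\emptyset)\geq0$, and if $\tau_M(\emptyset)>0$ then $M$ is loopless and connected.*

*Proof.* (a) A presentation clearly satisfies the inequalities. By the deficiency form of Hall's theorem, each $Z$ has a subset $Y$ with

$$\operatorname{rk}Z=\nu(Y)+|Z\setminus Y|\ge\operatorname{rk}Y+|Z\setminus Y|.$$

The elements of $Z\setminus Y$ are then coloops of $M|Z$, so $Y=Z$ if $Z$ is cyclic. This proves tightness.

Conversely, the inequalities and Hall's theorem make every independent set a partial transversal. By tightness a circuit $Z$ meets only $|Z|-1$ sets, so it is not a partial transversal.

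(b) Discard the empty sets, which are those of type $U$. A set misses a cyclic set $Z$ exactly when its type contains $Z$. Such sets have total weight $\nu(U)-\nu(Z)=\operatorname{rk}M-\operatorname{rk}Z$. This is the recursion (1).

(c) By (a) and (b), $\tau_M(\emptyset)$ counts the sets of type $\emptyset$ in a presentation. Suppose $X$ is such a set. It meets every nonempty cyclic set and contains no loop, so $M$ is loopless. If $M$ were a direct sum on nonempty sets $U_1,U_2$, both would be cyclic and $X$ would meet both. Then $\nu(U_1)+\nu(U_2)>\nu(U)$, which by tightness contradicts $\operatorname{rk}U_1+\operatorname{rk}U_2=\operatorname{rk}U$. ∎

By (a), a presentation of a coloop-free matroid $M$ has exactly $\operatorname{rk}M$ nonempty sets, as in the convention of [FO]. Also by (a), enlarging a set of type $\emptyset$ in a presentation gives another presentation. So when $M_v$ is transversal, $\phi(M_v)$ is a nonempty union of closed coordinate orthants. Theorem A therefore says that each nonempty fibre of $\pi$ is the $S_d$-orbit of a fan, which is [FO, Theorem 1.1].

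## 4. Cyclic points

Call a point $v$ *cyclic* if $E\setminus E_v$ is cyclic in $\underline V$ and $M_v$ has no coloops. The finite cyclic points form the translation-invariant set

$$C=\{y\in\mathbb R^E: V^y\text{ has no coloops}\}.$$

Every distinguished apex is cyclic. Indeed, a connected matroid with a coloop has only one element, and contractions of $\underline V$ have no coloops. In the other direction, if $M_v$ is loopless then $E\setminus E_v$ is a flat. So Lemma 1(c) gives:

**(D)** If $M_v$ is transversal for every cyclic $v$, then the distinguished apices are exactly the cyclic points with $t(v)\neq0$.

For $x\in\mathbb R^E$ and a point $a$, put

$$g(x)=\max_B\,\big(x(B)-V(B)\big),\qquad g_a(x)=\max_j\,(x_j-a_j).$$

For points $v$ and $a$, define the *contact set*

$$T_v(a)=\{j\in E_v:\text{ some translate }a'\text{ of }a\text{ has }a'\ge v\text{ and }a'_j=v_j\}.$$

For finite $x$, the set $T_x(a)$ consists of the indices attaining the maximum in $g_a(x)$. In general $T_v(a)$ may be empty.

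We use three elementary operations.

**Raising.** Let $Z\subseteq E_v$ and let $\varepsilon>0$ be small. The bases of $M_{v+\varepsilon e_Z}$ are the bases of $M_v$ with the most elements in $Z$, so

$$M_{v+\varepsilon e_Z}=M_v|Z\oplus M_v/Z .$$

In particular, if $v$ is cyclic and $Z$ is cyclic in $M_v$, then $v+\varepsilon e_Z$ is cyclic.

**Lowering.** Let $x$ be finite and let $j$ be a coloop of $V^x$. Decrease $x_j$ until a basis avoiding $j$ first becomes optimal. This happens because $\underline V$ has no coloops. All previously optimal bases remain optimal, so repeating the step leads to a point of $C$. The same procedure applies to any valuated matroid without coloops.

**Approximation.** Let $v$ be cyclic and $F=E\setminus E_v$. Since $V|F$ has no coloops, lowering gives $z\in\mathbb R^F$ with $(V|F)^z$ coloop-free. Let $v(s)$ equal $v$ on $E_v$ and $z+se_F$ on $F$. For large $s$, optimal bases at $v(s)$ meet $F$ in $\operatorname{rk}_{\underline V}F$ elements, so (V2) gives $M_{v(s)}=(V|F)^z\oplus M_v$. Hence, for any given point $a$ and all large $s$,

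$$v(s)\in C,\qquad M_{v(s)}|E_v=M_v,\qquad T_{v(s)}(a)\cap E_v=T_v(a).\tag{2}$$

In the last equation, both sides are empty if $a$ has a finite coordinate in $F$. Otherwise both are the set of maximizers of $v_j-a_j$ over $E_v$.

**Lemma 2.** *If $v$ is cyclic, the nonempty cyclic sets of $M_v$ are exactly the sets $T_y(v)$ with $y\in C$.*

*Proof.* If $Z\neq\emptyset$ is cyclic in $M_v$, take $s$ large and then $\varepsilon$ small. The point $y=v(s)+\varepsilon e_Z$ lies in $C$, and $T_y(v)=Z$.

Conversely, let $y\in C$ and $Z=T_y(v)$, a nonempty subset of $E_v$. Put $x=v(s)$ with $s$ large, so that $Z=T_y(x)$ and $M_x|Z=M_v|Z$. Suppose $j$ is a coloop of $M_x|Z$. Choose a basis $B'$ of $M_x$ that contains a basis of $Z$, so that $j\in B'$. Choose a basis $B$ of $M_y$ with $j\notin B$. The exchange property gives $k\in B\setminus B'$ such that $D=B+j-k$ and $D'=B'-j+k$ satisfy

$$\big(y(D)-V(D)\big)+\big(x(D')-V(D')\big)\ \ge\ g(y)+g(x)+(y_j-x_j)-(y_k-x_k).$$

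The left side is at most $g(y)+g(x)$, and $j$ maximizes $y-x$. So $k\in Z$ and $D'$ is a basis of $M_x$. Then $D'\cap Z$ is a basis of $Z$ avoiding $j$, a contradiction. ∎

**Lemma 3.** *For every point $a$ there is a greatest cyclic point $\rho(a)\le a$. Moreover:*

(a) *$g_a=g_{\rho(a)}$ on $C$;*

(b) *for cyclic $v$, we have $\rho(a)\sim v$ if and only if $T_v(a)$ has type $\emptyset$ in $M_v$.*

*Proof.* We first find a point $v$ such that

$$v\text{ is cyclic},\qquad v\le a,\qquad J=\{j:v_j<a_j\}\text{ is independent in }M_v.\tag{3}$$

Let $F=\operatorname{cyc}_{\underline V}(E\setminus E_a)$. The set $I=(E\setminus E_a)\setminus F$ is independent in $\underline V/F$. Let $x\in\mathbb R^{E\setminus F}$ equal $a$ on $E_a$ and a large constant on $I$, so that $(V/F)^x$ has a basis $B\supseteq I$. Apply lowering to $x$ in $V/F$, and extend the result by $\infty$ on $F$ to obtain $v$. The basis $B$ stays optimal throughout, so it contains every lowered coordinate. Thus $J\subseteq B$, and (3) holds.

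Next we show that any $v$ satisfying (3) is the greatest cyclic point below $a$. Let $y\in C$ with $y\le a$. If $y\not\le v$, then $v_j<y_j\le a_j$ for all $j\in T_y(v)$. So $T_y(v)\subseteq J$, which contradicts Lemma 2. Hence $y\le v$. For an arbitrary cyclic $w\le a$, apply this to $y=w(s)$ and let $s\to\infty$.

(a) The number $g_a(y)$ is the least $\lambda$ with $y-\lambda e_E\le a$. For $y\in C$, this inequality is equivalent to $y-\lambda e_E\le\rho(a)$.

(b) We have shown that $\rho(a)=v$ is equivalent to (3). Since $E_v$ is dependent in $M_v$, condition (3) forces $J\ne E_v$. So $T_v(a)=E_v\setminus J$, which has type $\emptyset$. Conversely, if $T_v(a)$ has type $\emptyset$, it is nonempty, and the translate of $a$ in its definition satisfies (3). ∎

**Lemma 4.** *Suppose $g-\sum_km_kg_{a_k}$ is constant on $C$, for finitely many points $a_k$ and real weights $m_k$. Then for every cyclic $v$:*

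(a) *the sets $T_v(a_k)$, with weights $m_k$, form a tight family for $M_v$;*

(b) *the points $a_k$ with $\rho(a_k)\sim v$ have total weight $t(v)$.*

*Consequently, with $v$ running over the cyclic points up to translation, only finitely many $t(v)$ are nonzero, and*

$$g-\sum_vt(v)\,g_v\quad\text{is constant on }C.\tag{4}$$

*Proof.* By (2), it suffices to prove (a) for finite $v$. Let $Z$ be cyclic in $M_v$. Raising $v$ to $v+\varepsilon e_Z$ stays in $C$ and increases $g$ by $\varepsilon\operatorname{rk}_{M_v}Z$. It increases $g_a$ by $\varepsilon$ if $T_v(a)$ meets $Z$, and leaves $g_a$ unchanged otherwise. This proves (a).

Part (b) follows from Lemmas 1(b) and 3(b). To obtain (4), replace each $a_k$ by $\rho(a_k)$ using Lemma 3(a), and collect terms. Translating $v$ changes $g_v$ only by a constant. ∎

## 5. Proof of Theorem A

**Lemma 5.** *If $V=\pi(A)$, then $g=\sum_ig_{A_i}$ on $C$, and the sets $T_v(A_i)$ present $M_v$ for every cyclic $v$.*

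*Proof.* Let $y\in C$. Then $g(y)$ is the maximum of $\sum_i(y_{\sigma(i)}-A_{i,\sigma(i)})$ over injections $\sigma:[d]\to E$. The bases of $M_y$ are the images of the optimal injections.

By duality for the assignment problem, there are $\alpha_i\in\mathbb R$ and $\beta_j\ge0$ with

$$\alpha_i+\beta_j\ge y_j-A_{ij}\quad\text{for all }i,j,\qquad \sum_i\alpha_i+\sum_j\beta_j=g(y).$$

By complementary slackness, any $j$ with $\beta_j>0$ lies in the image of every optimal injection. Since $M_y$ has no coloops, $\beta=0$. Therefore

$$g(y)=\sum_i\alpha_i\ge\sum_ig_{A_i}(y)\ge g(y).$$

So equality holds, and $\sigma$ is optimal exactly when $\sigma(i)\in T_y(A_i)$ for all $i$. Thus the sets $T_y(A_i)$ present $M_y$. For a general cyclic $v$, take $y=v(s)$ and restrict to $E_v$ using (2). ∎

**Every presentation lies in $\Pi(V)$.** Let $A$ present $V$. After translating a row we have $V=\pi(A)$. By Lemma 5, $M_v$ is transversal for every cyclic $v$, and Lemma 4 applies to the rows of $A$ with weights $1$. In particular, (4) holds.

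Group the rows according to the translation class of $\rho(A_i)$. By Lemma 4(b), the group of $v$ has $t(v)$ rows. By (D), the nonempty groups belong exactly to the distinguished apices. By (3), each row in the group of $v$ is a translate of $v+p_i$, where $p_i\ge0$ has independent support $J_i$. The sets $E_v\setminus J_i=T_v(A_i)$ form part of a presentation of $M_v$, by Lemma 5. Hence $A\in\Pi(V)$.

We have also just checked that a transversal $V$ satisfies the hypotheses of the next proposition. It therefore completes the proof of Theorem A.

**Proposition 6.** *Suppose that $M_v$ is transversal for every cyclic $v$ and that (4) holds. Then every $A\in\Pi(V)$ has $d$ rows and presents $V$.*

*Proof.* **Step 1: the contact sets are tight.** By Lemma 3(b), every row in the block of $v$ has $\rho(A_i)\sim v$. By (D), (4) and Lemma 3(a), the function $g-\sum_ig_{A_i}$ is constant on $C$. Comparing its values at $y$ and $y+e_E$ shows that $A$ has $d$ rows. After translating one row, we have

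$$g=\sum_ig_{A_i}\quad\text{on }C.\tag{5}$$

For every cyclic $v$, the family $(T_v(A_i))_i$ is tight by Lemma 4(a). By Lemma 3(b), its sets of type $\emptyset$ are exactly those coming from the block of $v$, and there are none if $v$ is not distinguished. In either case they form part of a presentation of $M_v$.

**Step 2: Hall's condition.** Let $\nu_v(S)$ be the number of rows with $T_v(A_i)\cap S\ne\emptyset$. We claim that

$$\nu_v(S)\ge|S|\quad\text{whenever }v\text{ is cyclic and }S\text{ is independent in }M_v.\tag{6}$$

We need one inequality. Let $v\le w$ be points, let $S\subseteq E_v$, and put $S'=\{j\in S:w_j=v_j\}$. Then

$$\nu_w(S')\le\nu_v(S)-\nu_v(S\setminus S').\tag{7}$$

To see this, suppose $j\in S'\cap T_w(a)$. Translate $a$ so that $a\ge w\ge v$, with equality at $j$. Then $T_v(a)$ contains $j$. It misses $S\setminus S'$, because there $a\ge w>v$. So each row counted on the left of (7) is counted by $\nu_v(S)$ but not by $\nu_v(S\setminus S')$.

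*An extremal counterexample.* Suppose (6) fails, and choose a counterexample $(u,S)$ with $|S|$ as small as possible. Clearly $S\neq\emptyset$. Let $K$ be the set of cyclic points $w\ge u$ such that $w|_S=u|_S$ and $S$ is independent in $M_w$. Then $u\in K$, and by (7), $(w,S)$ is a counterexample for every $w\in K$.

The supremum $w$ of a nonempty chain in $K$ also lies in $K$. It agrees with $u$ on $S$. It is cyclic because $\rho(w)$ dominates the chain, so that $\rho(w)=w$. If $S$ were dependent in $M_w$, Lemma 2 would give $y\in C$ with $T_y(w)\subseteq S$, that is,

$$y_k-w_k<\max_{j\in S}\,(y_j-u_j)\quad\text{for all }k\notin S.$$

These finitely many strict inequalities would also hold for some member $w'$ of the chain. Then $T_y(w')\subseteq S$, and Lemma 2 would make $S$ dependent in $M_{w'}$, which it is not.

By Zorn's lemma, $K$ has a maximal element $v$. It has the following property.

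**(∗)** *If $X\subseteq E_v$ has type $Z\ne\emptyset$ in $M_v$, then $X$ misses $S$ if and only if $S\subseteq Z$.*

The "if" part is clear. Suppose that $X$ misses $S$ but $S\not\subseteq Z$. The elements of $S\setminus Z$ are coloops of $M_v|(E_v\setminus X)$, so $S\setminus Z$ is independent in $M_v/Z$. It is therefore independent in $M_w$, where $w=v+\varepsilon e_Z$ is the cyclic point obtained by raising.

Since $S\cap Z$ is a proper subset of $S$, minimality gives $\nu_v(S\cap Z)\ge|S\cap Z|$. By (7),

$$\nu_w(S\setminus Z)\le\nu_v(S)-|S\cap Z|<|S\setminus Z|.$$

So $(w,S\setminus Z)$ is a counterexample, and minimality forces $S\cap Z=\emptyset$. But then $w\in K$, contradicting the maximality of $v$. This proves (∗).

*The contradiction.* By Step 1, some presentation $\mathcal X$ of $M_v$ contains all the sets $T_v(A_i)$ of type $\emptyset$. Both $\mathcal X$ and $(T_v(A_i))_i$ are tight. By Lemma 1(b), they have equally many nonempty sets of each type. In particular, their sets of type $\emptyset$ coincide. For every other set, (∗) shows that the type alone decides whether it meets $S$.

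Hence exactly $\nu_v(S)<|S|$ sets of $\mathcal X$ meet $S$. This is impossible, because $S$ is independent and $\mathcal X$ presents $M_v$. This proves (6).

**Step 3: the minors.** By (5), for every $d$-set $B$ and every $y\in C$,

$$\pi(A)(B)\ge y(B)-\sum_ig_{A_i}(y)=y(B)-g(y).\tag{8}$$

Equality holds if $B$ is a transversal of the sets $T_y(A_i)$. Take $x=se_B$ with $s$ large, and lower it to a point $y\in C$.

If $V(B)<\infty$, then $B$ is a basis of $M_x$ and hence of $M_y$. By (6) and Hall's theorem, equality holds in (8). So $\pi(A)(B)=y(B)-g(y)=V(B)$.

If $V(B)=\infty$, then $x(B)-g(x)\to\infty$ as $s\to\infty$. Lowering a coordinate by $\lambda$ decreases $g$ by $\lambda$ and decreases $x(B)$ by at most $\lambda$. So $y(B)-g(y)\ge x(B)-g(x)$, and (8) gives $\pi(A)(B)=\infty$. ∎

## 6. Proof of Theorem B

To apply Proposition 6 here, we need (4) without having a presentation in hand. In fact (4) holds for every $V$ without coloops, by Lemma 4 and the next lemma.

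The lemma is a version of the representation of strong substitutes by positive and negative bids [BKL]. For unvaluated matroids it is the signed Minkowski decomposition in [ABD]. We give a direct proof.

**Lemma 7.** *On $\mathbb R^E$, the function $g$ is a constant plus a finite linear combination of functions $g_a$.*

*Proof.* Call a continuous function on $\mathbb R^n$ *admissible* if it is affine on each chamber of some finite arrangement of hyperplanes $x_j-x_k=c$. Admissible functions form a vector space containing every $g_a$.

The function $g$ is admissible. Indeed, if $V^x$ has more than one basis, then it has two bases $B$ and $B-j+k$, and so $x_j-x_k=V(B)-V(B-j+k)$.

We prove the statement for every admissible $f$ by induction on $n$. The case $n=1$ is clear.

By continuity, the gradient of $f$ jumps by a multiple of $e_j-e_k$ across a wall $x_j-x_k=c$. So $\partial_nf$ can jump only across walls $x_j-x_n=c$. Off the arrangement, it is therefore constant on each box of a finite grid in the coordinates $x_j-x_n$, $j<n$.

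Off the grid hyperplanes, the indicator function of a box is a signed sum of indicator functions of sets

$$\{x:\ x_j-x_n<a_j\text{ for all }j<n\},\qquad a_j\in\mathbb T.$$

With $a_n=0$, the indicator function of this set is $\partial_ng_a$ almost everywhere. So after subtracting a linear combination of functions $g_a$, we may assume that $f$ does not depend on $x_n$.

Taking $x_n$ large shows that $f$ is now affine on each chamber of the hyperplanes not involving $x_n$. It is thus admissible on $\mathbb R^{n-1}$. Apply induction, and extend the resulting points by $a_n=\infty$. ∎

*Proof of Theorem B.* A maximal initial matroid has no coloops, since otherwise lowering would enlarge its set of bases. So "only if" follows from Lemma 5.

Conversely, suppose all maximal initial matroids are transversal. Let $y\in C$, and choose a maximal initial matroid $N=V^x$ containing all bases of $M_y$. Regard $N$ as a valuated matroid with values $0$ and $\infty$. It is presented by the $\{0,\infty\}$-matrix whose zero sets are the $d$ nonempty sets of a presentation of $N$.

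On the bases of $N$ we have $V(B)=x(B)-g(x)$, so $M_y=N^{y-x}$. This matroid has no coloops, so Lemma 5 applied to $N$ shows that it is transversal. Restrictions of transversal matroids are transversal, so by (2), $M_v$ is transversal for every cyclic $v$.

Each presentation fan is then nonempty by §3, so $\Pi(V)\ne\emptyset$. Identity (4) holds by Lemmas 7 and 4. By Proposition 6, every member of $\Pi(V)$ presents $V$. ∎

## 7. Coloops

Suppose $\underline V$ has a nonempty set $Q$ of coloops, and put $V'=V|(E\setminus Q)$. If $A$ presents $V$, the sets $E_{A_i}$ present $\underline V$. Since $E\setminus Q$ is cyclic, Lemma 1(a) shows that exactly $d-|Q|$ rows have a finite entry outside $Q$. So, up to the order of the rows,

$$A=\begin{pmatrix}A'&*\\ \infty&A''\end{pmatrix},$$

where $A''$ is square with columns indexed by $Q$.

In such a matrix, every matching of finite weight sends the bottom rows onto $Q$. Hence it presents $V$ exactly when $A'$ presents $V'$ and $A''$ has finite tropical determinant, the block $*$ being arbitrary. This reduces the fibre over $V$ to Theorem A for $V'$. (If $V'$ has rank $0$, then $A'$ has no rows.)

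The initial matroids of $V$ are those of $V'$ with the coloops $Q$ added, and adding coloops does not affect transversality. So Theorem B also holds in the presence of coloops.

## References

[Ar] F. Ardila, *Subdominant matroid ultrametrics*, Ann. Comb. 8 (2004), 379–389.

[ABD] F. Ardila, C. Benedetti and J. Doker, *Matroid polytopes and their volumes*, Discrete Comput. Geom. 43 (2010), 841–854.

[BKL] E. Baldwin, P. Klemperer and E. Lock, *Implementing Walrasian equilibrium: the languages of product-mix auctions*, Nuffield College Economics Discussion Paper 2024-W06.

[BW] J. A. Bondy and D. J. A. Welsh, *Some results on transversal matroids and constructions for identically self-dual matroids*, Quart. J. Math. Oxford 22 (1971), 435–451.

[BKM] J. E. Bonin, J. P. S. Kung and A. de Mier, *Characterizations of transversal and fundamental transversal matroids*, Electron. J. Combin. 18 (2011), P106.

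[BD] R. A. Brualdi and G. W. Dinolt, *Characterizations of transversal matroids and their presentations*, J. Combin. Theory Ser. B 12 (1972), 268–286.

[DW] A. W. M. Dress and W. Wenzel, *Valuated matroids*, Adv. Math. 93 (1992), 214–250.

[FO] A. Fink and J. A. Olarte, *Presentations of transversal valuated matroids*, J. London Math. Soc. 105 (2022), 24–62; arXiv:1903.08288.

[FO2] A. Fink and J. A. Olarte, *Extensions of transversal valuated matroids*, arXiv:2308.05556.

[FR] A. Fink and F. Rincón, *Stiefel tropical linear spaces*, J. Combin. Theory Ser. A 135 (2015), 291–331.

[JSY] M. Joswig, B. Sturmfels and J. Yu, *Affine buildings and tropical convexity*, Albanian J. Math. 1 (2007), 187–211.

[Mu] K. Murota, *Matrices and Matroids for Systems Analysis*, Springer, 2000.
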